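\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\mush}{\mu\mathit{sh}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Vol}{\operatorname{Vol}}

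\title[Smooth and Singular Fillings]{Smooth and Singular Fillings of the Legendrian Surfaces of Cubic Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Treumann and Zaslow showed that the Legendrian surface of a simple cubic planar graph has no oriented graded exact Lagrangian filling. We decide exact fillability for all connected cubic planar graphs, with no hypothesis on the filling: the graph must have no bridge and no $K_4$ minor. Every filling is a handlebody.

We then count the Harvey--Lawson singularities that an exact filling needs. One always suffices. If the filling must carry a rank-one brane, the count is governed by triangulations of the three-ball and by hyperbolic volume. For $3$-connected graphs whose surface has genus $g\geq 10$, the minimal count takes exactly the values $g,g+1,\dots,2g-4$.
\end{abstract}

\maketitle
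\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Summary}

When a Legendrian has no smooth exact Lagrangian filling, one can ask how singular a filling has to be. This paper takes up the question for the surfaces that Treumann and Zaslow \cite{TZ} built from cubic planar graphs.

Let $\Gamma\subset S^2$ be a connected cubic graph with $2g+2$ vertices. Loops and multiple edges are allowed. It determines a Legendrian surface $S=S_\Gamma\subset T^\infty\bR^3\subset S^5$ of genus $g$, and we also call $g$ the genus of $\Gamma$. The main theorem of \cite{TZ} says that if $\Gamma$ is simple, then $S$ has no smooth oriented graded exact filling in $\bR^6$. We remove the hypotheses ``simple,'' ``oriented'' and ``graded,'' and we replace ``smooth'' by sharp bounds on the number of singular points.

\subsection{Smooth fillings}

Apart from bridges, the tetrahedron $K_4$ is the only obstruction.

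\begin{theorem}\label{thm:smooth}
The surface $S_\Gamma$ has a smooth exact Lagrangian filling in $\bR^6$, orientable or not and with any Maslov class, if and only if $\Gamma$ has no bridge and no $K_4$ minor. Every such filling is a handlebody with vanishing Maslov class, and any two are diffeomorphic relative to $S_\Gamma$.
\end{theorem}

A simple cubic graph always has a $K_4$ minor, so this contains the theorem of \cite{TZ}. It also confirms the expectation stated there that the grading is unnecessary. The proof embeds local systems on the filling into the derived category of a quiver. That category has homological dimension one, which forces the filling to be a handlebody.

\subsection{Singular fillings}

The foams of \cite{TZ} give exact fillings whose singularities are modeled on the Harvey--Lawson cone. We call these singularities \emph{cone points}. Allowing just one of them destroys the obstruction.

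\begin{theorem}\label{thm:one}
For every $\Gamma$, the surface $S_\Gamma$ has an oriented graded exact filling with exactly one cone point.
\end{theorem}

These fillings come from an $h$-principle. The picture changes for \emph{unobstructed} fillings, meaning those that carry a rank-one brane (Definition \ref{def:filling}). For a smooth graded exact filling this condition is automatic.

Suppose that $\Gamma$ is $3$-connected, so that its dual $\hG$ is a simplicial sphere. Consider three numbers.
\begin{itemize}
\item $n(\Gamma)$ is the least number of cone points of an unobstructed exact filling of $S_\Gamma$.
\item $t(\Gamma)$ is the least number of tetrahedra in a triangulation of the three-ball with boundary $\hG$ and no interior vertices.\footnote{Each tetrahedron must have four distinct vertices, but a simplex need not be determined by its vertices. By \cite{DEW2} the minimum is attained by a simplicial complex. We do not use this.}
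\item $\Vol(\Gamma)$ is the supremum of the signed hyperbolic volume enclosed by $\hG$, when its triangles are mapped to ideal triangles of $\mathbf{H}^3$.
\end{itemize}
Let $v_3=1.0149\ldots$ be the volume of the regular ideal tetrahedron. To \emph{blow up} a vertex of $\Gamma$ is to replace it by a triangle.

\begin{theorem}\label{thm:count}
Let $\Gamma$ be $3$-connected of genus $g$.
\begin{enumerate}
\item We have
\[
g\ \leq\ \tfrac12\big(g+t(\Gamma)\big)\ \leq\ n(\Gamma)\ \leq\ t(\Gamma),
\]
and $n(\Gamma)=g$ if and only if $\Gamma$ is an iterated blow-up of the tetrahedron.
\item We have $n(\Gamma)\geq t(\Gamma)-\max(g-8,0)$. In particular $n(\Gamma)=t(\Gamma)$ if $g\leq 8$.
\item For each $g\geq 10$, the values of $n(\Gamma)$ in genus $g$ are exactly $g,g+1,\dots,2g-4$.
\item We have $n(\Gamma)\geq \Vol(\Gamma)/v_3$.
\end{enumerate}
\end{theorem}

The lower bounds apply to fillings of arbitrary topology, which need not come from foams. A filling with $n$ cone points expresses the intersection form of $S$ as a sum of $n$ terms $u\wedge(1-u)$, where each $u$ is a rational function on the moduli space of sheaves. We bound the length of such a sum by restricting it to divisors at infinity.

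We have not been able to decide whether $n(\Gamma)=t(\Gamma)$ for every $\Gamma$. Remark \ref{rem:gap} explains where the argument stops.

\subsection{Examples}

\begin{itemize}
\setlength{\itemsep}{6pt}
\item The tetrahedron has $n=1$ and the triangular prism has $n=2$.
\item The prism over a $k$-gon, $k\geq4$, has genus $k-1$ and no triangular face. Its dual is a bipyramid, which is filled by $k$ tetrahedra. Hence $n=k$. In particular the cube has $n=4$.
\item Suppose that one face of $\Gamma$ is a $k$-gon and that all faces disjoint from it are hexagons. The volume bound is then attained, and $n=t=2g+2-k$ (see \S\ref{sec:volume}).
\end{itemize}

\subsection{Relation to previous works}

\subsubsection{Fillings}
Dimitroglou Rizell \cite{DR} found nonfillable Legendrian surfaces of every positive genus. Rutherford and Sullivan \cite[Prop.~7.1]{RS} showed that the surface of $\Gamma$ has an augmentation over $\FF_2$ exactly when all faces are even. That obstruction does not involve the Maslov class, but it says nothing about bipartite graphs such as the cube. Hughes and Roy \cite{HR} study fillability and mutation distance for Legendrian doubles. The existence half of Theorem \ref{thm:smooth} is implicit in \cite{TZ} and in the surgery calculus of Casals and Zaslow \cite{CZ}. The use of large local systems to control the fundamental group of a filling has precedents in Floer theory, for instance \cite{CDGG}.

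Our main tool is the quantization theorem of Nadler and Shende \cite{NS}. Li \cite{Li} combined it with point counts to obstruct cobordisms between some of these surfaces. He also built cobordisms by following a surgery from \cite{CZ} with the caps of Eliashberg and Murphy \cite{EM}, and Theorem \ref{thm:one} is an application of that idea. Obstructions to singular fillings in $\bR^4$ appear in \cite{AE}. We know of no earlier lower bound on the number of cone points.

\subsubsection{Triangulations}
For fillings that come from triangulations, the identity of Proposition \ref{prop:steinberg} is the familiar one of Neumann--Zagier \cite{NZ} and Dimofte--Gabella--Goncharov \cite{DGG}. Sleator, Tarjan and Thurston \cite{STT} bounded $t$ by hyperbolic volume and showed that its maximum is $2g-4$ for large $g$. Pournin \cite{P} obtained the corresponding result on flip distance for all $g\geq10$, and Doyle, Ellison and Wang \cite{DEW1} did so for $t$. Since $n\leq t$, these lower bounds do not imply ours. Lemma \ref{lem:contract} is an algebraic version of Pournin's deletion argument, and spiral triangulations like those of \S\ref{sec:spiral} are used in \cite{DEW1}.

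\section{Foams and fillings}

\subsection{Conventions}

Write $(x,\xi)$ for the coordinates on $\bR^6=T^*\bR^3$. The Harvey--Lawson cone is the set of points $(re^{i\alpha},re^{i\beta},re^{-i\alpha-i\beta})\in\bC^3$ with $r\geq0$. Its link is a torus.

\begin{definition}\label{def:filling}
An \emph{exact filling of $S$ with $n$ cone points} is a closed subset $L\subset T^*\bR^3$ with the following properties.
\begin{enumerate}
\item Outside a compact set, $L$ is the cone over $S$.
\item $L$ is a smooth Lagrangian submanifold except at $n$ points, near each of which it is the Harvey--Lawson cone in a Darboux chart.
\item The form $\xi\,dx$ has a continuous primitive on $L$.
\end{enumerate}
The primitive lifts $L$ to a Legendrian in $J^1\bR^3$. Let $\mush(L)$ be the category of microsheaves supported on this lift, with coefficients in unbounded complexes over a field. We call $L$ \emph{unobstructed} if over $\bC$ this category has a \emph{simple} object, that is, one with one-dimensional microstalks on the smooth part of $L$.
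\end{definition}

As in \cite{TZ}, we pass freely between ends that are conical in the fibers of $T^*\bR^3$, conical in the base, or radial in $\bC^3$. The first two models differ by the rotation $(x,\xi)\mapsto(-\xi,x)$. The first and third are related by the linear homotopy of Liouville forms, whose Liouville fields are all transverse to $\{|\xi|=1\}$.

\subsection{Sheaves on foams}

A foam $\bF\subset D^3$ consists of sheets, arcs along which three sheets meet, and vertices at which four arcs meet \cite[\S3]{TZ}. We call it \emph{ideal} if every component of the complement of a regular neighborhood of $\bF$ is a ball meeting $\partial D^3$ in a single disk. If $\bF\cap\partial D^3=\Gamma$, the regions of an ideal foam are indexed by the faces of $\Gamma$.

We recall the filling $L(\bF)$ of \cite[\S3.2]{TZ}. Extend $\bF$ radially to $\bR^3$, and take the double cover branched along the one-skeleton $\bF^1$. Choose an odd function $\varphi$ on the cover that vanishes only over $\bF$, transversally on the sheets. It should be the primitive of the Harvey--Lawson cone near each vertex, be modeled on $\mathrm{Im}(w^3)$ transversally to each arc, and be homogeneous of degree one outside a ball. Then $L(\bF)$ is the closure of the graph of $d\varphi$.

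This Lagrangian is embedded provided $|\varphi|$ has no critical point in a region. For an ideal foam this can be arranged. The local models have no such points near $\bF$ or near infinity. What remains of a region is a ball, bounded by a disk on which $|\varphi|$ is a small constant and a disk in a large sphere. Identify this ball with a lens in such a way that $|\varphi|$ is the height near the boundary, and extend $|\varphi|$ as the height. Thus $L(\bF)$ is an exact filling with one cone point for each vertex of $\bF$.

Now let $V$ be a vector space with a subspace $V_a$ for each region $a$. Assume that $V=V_a\oplus V_b$ whenever a sheet separates $a$ from $b$. Let $\cG$ be the subsheaf of the constant sheaf $V$ on $\bR^3_x\times\bR_s$ with stalks
\[
V\ \text{ if } s<-|\varphi|,\qquad
V_a\ \text{ if } -|\varphi|\leq s<|\varphi| \text{ and } x\in a,\qquad
0\ \text{ if } s\geq|\varphi|.
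\]

\begin{lemma}\label{lem:foam}
Away from the zero section, the singular support of $\cG$ lies in the cone over the Legendrian lift of $L(\bF)$. So $\cG$ defines an object of $\mush(L(\bF))$, with microstalks $V_a$ and $V/V_a$.
\end{lemma}

\begin{proof}
Over a region the claim is clear. Near a sheet, $\cG=(V_a)_{\{s<h\}}\oplus(V_b)_{\{s<-h\}}$ for a smooth branch $h$ of $\varphi$, so it holds there too.

Let $\tau$ be the coordinate dual to $s$. The sheaf $\cG$ is an iterated cone of constant sheaves on sets $\{s<h\}$ with $h$ continuous, so its singular support lies in $\{\tau\geq0\}$. Over $\bF^1\times\{0\}$, the covectors with $\xi=0$ and $\tau>0$ belong to the lift. Let $Z$ be the part of the singular support over $\bF^1\times\{0\}$ where $\xi\neq0$. Since $d\varphi$ tends to zero along $\bF^1$, the singular support coincides with $Z$ near every covector over $\bF^1\times\{0\}$ with $\xi\neq0$. The function $s$ vanishes on $Z$. By involutivity \cite[Prop.~6.5.2, Thm.~6.5.4]{KS}, $Z$ is invariant under the Hamiltonian flow of $s$. This flow translates $\tau$, so $Z$ is empty.
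\end{proof}

Apply the lemma to the foam dual to a minimal triangulation, taking the $V_a$ to be distinct lines in $\bC^2$. The resulting filling is unobstructed. If $\hG$ has a vertex of degree $k$, then coning from that vertex triangulates the ball with $2g+2-k$ tetrahedra. Hence, for $3$-connected $\Gamma$,
\begin{equation}\label{eq:upper}
n(\Gamma)\ \leq\ t(\Gamma)\ \leq\ 2g+2-k.
\end{equation}

\subsection{Graphs with no tetrahedral minor}

Let $\Theta$ be the graph with two vertices joined by three edges. Let $e'$ be the number of pairs of faces of $\Gamma$ that share at least one edge.

\begin{lemma}\label{lem:graph}
For a bridgeless $\Gamma$ the following are equivalent:
\begin{enumerate}
\item $\Gamma$ has no $K_4$ minor;
\item $\Gamma$ is obtained from $\Theta$ by repeatedly inserting a bigon into an edge;
\item $e'\leq 2g+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g=0$ then $\Gamma=\Theta$, and all three hold. Inserting a bigon raises $g$ by one and $e'$ by two. It does not affect whether there is a bridge or a $K_4$ minor. So it suffices to show that (1) and (3) both fail when $g>0$ and no face is a bigon.

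A bridgeless cubic graph has no loops. Two parallel edges bound a face, since otherwise the other edges at their endpoints would be bridges. So $\Gamma$ is simple. By Dirac's theorem, a simple graph of minimum degree three has a $K_4$ minor.

The dual triangulation $\hG$ has no loops and no vertices of degree two. If it has no parallel edges, then $e'=3g+3>2g+3$. Otherwise take an innermost disk bounded by two parallel edges. Identifying these two edges gives a triangulated sphere without parallel edges, with $m\geq4$ vertices and $3m-6$ edges. Now add the remaining triangles of $\hG$ to the disk one at a time, each along an edge already present. Each new vertex brings two new adjacent pairs. Therefore $e'\geq 3m-6+2(g+3-m)\geq 2g+4$.
\end{proof}

The graph $\Theta$ bounds three half-disks meeting along a diameter. When a bigon is inserted into an edge, inflate a half-ball in the adjacent sheet. In this way each graph of Lemma \ref{lem:graph} bounds an ideal foam $\bF_0$ without vertices, so $L(\bF_0)$ is a smooth exact filling. Two regions of $\bF_0$ share a sheet only if the corresponding faces share an edge.

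\subsection{A single cone point}

We use the following case of \cite[Thm.~2.3]{EM}. Consider an exact Lagrangian immersion of a connected three-manifold in $\bC^3\setminus\{0\}$ with an even number of transverse double points. Suppose that near $0$ it is the cone over a connected loose Legendrian, and that its complement contains arbitrarily large symplectic balls. Then a compactly supported Hamiltonian regular homotopy makes it an embedding.

\begin{proof}[Proof of Theorem \ref{thm:one}]
The torus of the tetrahedron graph is filled by the Harvey--Lawson cone. A Legendrian surgery turns this torus into a loose sphere $S_0$ \cite[Example~4.26]{CZ}. Adding the trace of the surgery gives an exact filling $L_0$ of $S_0$ with one cone point.

Let $P$ be a handlebody of genus $g$ with an open ball removed. Map its two ends to the cone over $S_0$ near $0$ and the cone over $S$ near infinity. After trivializing $TP$, the differential gives a homotopy class of maps $\partial P\to\mathrm{U}(3)$. The Maslov class of $S$ vanishes, since its front has no cusps, and $\pi_2\mathrm{U}(3)=0$. So the map is null-homotopic and extends over $P$. Gromov's $h$-principle \cite{Gr} gives a Lagrangian immersion in $\bC^3\setminus\{0\}$ with these ends. It is exact because $H_1(\partial P)$ surjects onto $H_1(P)$.

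The composite
\[
\pi_3\mathrm{U}(3)\xrightarrow{\ \sim\ }\pi_3\mathrm{SO}(6)\longrightarrow\pi_3\big(\mathrm{SO}(6)/\mathrm{SO}(3)\big)=\bZ/2
\]
is onto, and by Whitney and Smale the last group records the parity of the number of double points. Changing the extension inside a ball if necessary, we may assume this number is even. The complement of the cone over $S$ contains arbitrarily large balls. So we may take the immersion to be an embedding.

Now glue in a small copy of $L_0$. The first homology of the smooth part of the union is generated by that of $S$ and that of the link of the cone point. Hence the union is exact and graded, and in particular orientable.
\end{proof}

\section{Constructible sheaves}

\subsection{The category and its moduli space}\label{sec:cat}

Let $\cC(S)$ be the category of compactly supported sheaves on $\bR^3$ with singular support at infinity in $S$. Let $Q$ be the quiver with a sink $o$ and one arrow $a\to o$ for each face $a$ of $\Gamma$. By \cite[\S\S4.1--4.2]{TZ}, $\cC(S)$ is the full subcategory of the derived category of $Q$ on the objects $F$ such that
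\begin{equation}\label{eq:crossing}
F(a)\oplus F(b)\xrightarrow{\ \sim\ }F(o)\quad\text{whenever an edge has $a$ and $b$ on its two sides.}
\end{equation}
Up to a shift, $F(a)$ is the microstalk on the outer sheet of the front over $a$. The computation in \cite{TZ} consists of local acyclicity conditions on stalks, so it applies to unbounded complexes as well. If $\Gamma$ has a bridge, then \eqref{eq:crossing} with $a=b$ forces $F=0$.

Suppose that $\Gamma$ is bridgeless. Up to shift, the simple objects are parametrized by
\[
\cM=\{(z_a)\in(\bP^1)^{g+3} : z_a\neq z_b \text{ for adjacent faces } a,b\}/\mathrm{PGL}_2 ,
\]
an irreducible variety of dimension $g$. Each edge $e$ lifts to a class $\gamma_e\in H_1(S)$. These classes span $H_1(S;\bQ)$, and each pair of edges meeting at a vertex contributes $\pm1$ to their intersection number, according to the cyclic order. Up to sign, the microlocal monodromy along $\gamma_e$ is
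\begin{equation}\label{eq:period}
x_e=-\frac{(z_b-z_a)(z_d-z_c)}{(z_c-z_b)(z_a-z_d)},
\end{equation}
where $a,b,c,d$ surround $e$ counterclockwise and $e$ separates $a$ from $c$. The functions $x_e$ embed $\cM$ in a torus. For these facts see \cite[\S4]{TZ} and \cite[\S7]{CZ}.

\subsection{Quantization}

We need three further results from the literature. The first is due to Nadler and Shende \cite[\S9, especially Cor.~9.17]{NS}; see also \cite[Thm.~1.1]{Li} and the remarks after it.

\begin{theorem}[Nadler--Shende]\label{thm:NS}
Let $L$ be an exact filling of $S$, possibly with cone points. There is a fully faithful functor $\Phi:\mush(L)\to\cC(S)$ such that the microlocalization of $\Phi(E)$ along $S$ is the restriction of $E$ to the end of $L$.
\end{theorem}

Their construction applies because the lift of $L$ is a Whitney stratified Legendrian with a conical end and no Reeb chords. The functor is specialization under the contraction of the cotangent fibers. This contraction preserves the end, which gives the statement about microlocalization. It also preserves the compact projection of $L$ to $\bR^3$, which contains the support of $\Phi(E)$.

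Second, on a smooth Lagrangian, microsheaves are twisted locally constant complexes \cite{Gu}. Transport around a loop shifts the degree by its Maslov number. Over $\FF_2$ there is no other twisting. If the Maslov class and $w_2$ vanish, then microsheaves over any field are ordinary locally constant complexes.

Third, by \cite{N} the microsheaves on the Harvey--Lawson cone are described by the category of the tetrahedron graph; see \cite[\S\S3.2, 5.1]{TZ}. The simple microsheaves of a given degree on the link $T$ form a torsor under $H^1(T;\bC^*)$. Those that extend over the cone point form a pair of pants, given by $x+y=1$ in coordinates corresponding to a basis of $H_1(T)$.

\subsection{Smooth exact fillings}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
The fillings $L(\bF_0)$ prove existence. Conversely, let $L$ be any smooth exact filling. It is connected, since by Gromov's theorem $\bR^6$ contains no closed exact Lagrangian. We regard it as a compact manifold with boundary $S$, and work over $\FF_2$ except in Step 3.

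\smallskip\noindent\emph{Step 1: the Maslov class vanishes.}
The complex $\bigoplus_{j\in\bZ}\FF_2[j]$ is invariant under shifts, so it defines a nonzero object $E\in\mush(L)$. Thus $\cC(S)\neq0$, and $\Gamma$ has no bridge.

Every complex of representations of $Q$ is the direct sum of its shifted cohomologies. So $\Phi(E)$ has a nonzero summand concentrated in one degree. Since $\Phi$ is fully faithful and idempotents split in $\mush(L)$, this summand is $\Phi(E')$ for some $E'\neq0$. The stalk of $E'$ is a microstalk of $\Phi(E')$, so it is bounded. A nonzero bounded complex is not isomorphic to a nontrivial shift of itself. Hence the Maslov class vanishes. It follows that $L$ is orientable, and therefore spin.

\smallskip\noindent\emph{Step 2: $L$ is a handlebody.}
Let $M$ be a local system of vector spaces on $L$, of any rank, and put $F=\Phi(M)$. Each $F(a)$ is concentrated in one degree, independent of $M$. If $a,b,c$ are the faces at a vertex, then by \eqref{eq:crossing} both $F(a)$ and $F(b)$ are isomorphic to the cone of $F(c)\to F(o)$. So these degrees agree, and after a fixed shift $\Phi$ takes local systems to representations of $Q$. Therefore
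\begin{equation}\label{eq:H2}
H^2(L;M)=\operatorname{Ext}^2_Q\big(\Phi(\FF_2),\Phi(M)\big)=0\quad\text{for all } M.
\end{equation}

Cut $L$ along compressing disks until none is left, and let $P$ be one of the pieces. Since $L$ is recovered by attaching one-handles, \eqref{eq:H2} holds for $P$. Take $M=\FF_2[\pi_1P]$. Poincar\'e duality gives $H_1(\widetilde P,\partial\widetilde P;\FF_2)=0$ for the universal cover, so $\partial\widetilde P$ is connected. Thus $\partial P$ is connected and $\pi_1(\partial P)\to\pi_1(P)$ is onto. By the loop theorem this map is also injective. But half of $H_1(\partial P;\bQ)$ dies in $P$. So $\partial P$ is a sphere and $P$ is simply connected. By Perelman's theorem $P$ is a ball, and $L$ is a handlebody.

\smallskip\noindent\emph{Step 3: $\Gamma$ has no $K_4$ minor.}
We can now use the point count of \cite{TZ}. The rank-one local systems on $L$ over $\FF_q$ give $(q-1)^g$ distinct points of $\cM(\FF_q)$. The chromatic polynomial of $\hG$ is $\chi(x)=x^{g+3}-e'x^{g+2}+\cdots$, so
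\[
(q-1)^g\ \leq\ \frac{\chi(q+1)}{q^3-q}\ =\ q^g+(g+3-e')\,q^{g-1}+O(q^{g-2}).
\]
Letting $q$ grow gives $e'\leq2g+3$, and Lemma \ref{lem:graph} applies.

\smallskip\noindent\emph{Step 4: uniqueness.}
Put $L_0=L(\bF_0)$, which is also a handlebody. The object $F=\Phi(\FF_2[\pi_1L])$ is a vector space $V$ with subspaces $V_a$ satisfying \eqref{eq:crossing}. These data define a sheaf $\cG$ for the foam $\bF_0$. Over a large sphere, $\cG$ restricts to $F$ under the identification $S^2\times\bR\cong\bR^3\setminus\{0\}$. By Lemma \ref{lem:foam}, the microlocal monodromy of $F$ extends over $L_0$. Hence
\[
\ker(\pi_1S\to\pi_1L_0)\ \subset\ \ker(\pi_1S\to\pi_1L).
\]
Both quotients are free of rank $g$. Finitely generated free groups are Hopfian, so the kernels are equal. By Dehn's lemma a complete system of meridians of $L_0$ bounds disjoint disks in $L$. So the identity of $S$ extends to a diffeomorphism $L_0\to L$.
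\end{proof}

\subsection{Cone points and Steinberg elements}

Given a finite set of vertices, let $K$ be the field of rational functions over $\bC$ with one variable $z_a$ for each vertex. The group $G=K^*/\bC^*$ is free abelian, and we write it additively. Let $d_{ab}=d_{ba}\in G$ be the class of $z_a-z_b$. Define elements of $\bigwedge^2G$ by
\[
\st(u)=u\wedge(1-u)\quad(u\in K\setminus\{0,1\}),\qquad
W[abc]=d_{ab}\wedge d_{bc}+d_{bc}\wedge d_{ca}+d_{ca}\wedge d_{ab},
\]
and extend $W$ linearly to simplicial two-chains. We call $\st(u)$ a \emph{Steinberg element}. These satisfy
\begin{equation}\label{eq:sym}
\st(u)=\st\big(1/(1-u)\big)=\st(1-1/u)=-\st(1-u).
\end{equation}
For four distinct vertices put
\[
r_{abcd}=\frac{(z_a-z_d)(z_b-z_c)}{(z_a-z_c)(z_b-z_d)},\qquad\text{so that}\qquad
1-r_{abcd}=\frac{(z_a-z_b)(z_c-z_d)}{(z_a-z_c)(z_b-z_d)}.
\]
Expanding both sides gives
\begin{equation}\label{eq:tet}
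W(\partial[abcd])=\st(r_{abcd}).
\end{equation}
A two-cycle $\sigma$ bounds in the simplex on its vertices, so $W(\sigma)$ is a sum of Steinberg elements of cross-ratios. Let $\nu(\sigma)$ be the least number of terms in any expression
\[
W(\sigma)=\st(u_1)+\dots+\st(u_n),\qquad u_i\in K\setminus\{0,1\}.
\]
We identify an oriented simplicial sphere with its fundamental cycle.

\begin{proposition}\label{prop:steinberg}
If $\Gamma$ is $3$-connected, then $n(\Gamma)\geq\nu(\hG)$.
\end{proposition}

\begin{proof}
Let $L$ be a filling with $n$ cone points and a simple object $E$. Remove the end and small neighborhoods of the cone points. This leaves a compact three-manifold $L^\circ$ with boundary $S\sqcup T_1\sqcup\dots\sqcup T_n$, where the $T_i$ are tori. Since $E$ is simple, the Maslov class vanishes and $L^\circ$ is orientable. So the kernel of $H_1(\partial L^\circ;\bQ)\to H_1(L^\circ;\bQ)$ is Lagrangian, and $b_1(L^\circ)\geq g+n$.

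Twist $E|_{L^\circ}$ by a character $\rho:H_1(L^\circ)\to\bC^*$. The twist extends to a simple object $E_\rho$ on $L$ exactly when
\begin{equation}\label{eq:gluing}
c_i\,\rho(\alpha_i)+c_i'\,\rho(\beta_i)=1\qquad(i=1,\dots,n),
\end{equation}
for certain bases $\alpha_i,\beta_i$ of $H_1(T_i)$ and constants $c_i,c_i'\in\bC^*$. The trivial character is a solution. So the solution set has an irreducible component $N$, and $\dim N\geq b_1(L^\circ)-n\geq g$.

The assignment $\rho\mapsto\Phi(E_\rho)$ is a map $N\to\cM$. It is injective because $\Phi$ is fully faithful. It pulls $x_e$ back to a constant multiple of $\rho(\gamma_e)$, so it is a morphism. Since $\dim\cM=g$, it is birational.

Evaluation of characters therefore gives a homomorphism
\[
h:H_1(L^\circ)\longrightarrow\bC(N)^*/\bC^*=\bC(\cM)^*/\bC^*\subset G,\qquad h(\gamma_e)=x_e.
\]
By \eqref{eq:gluing}, $h(\alpha_i)\wedge h(\beta_i)=\st(u_i)$ with $u_i=c_i\rho(\alpha_i)$.

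The bivector dual to the intersection form of $\partial L^\circ$ maps to zero in $\bigwedge^2H_1(L^\circ;\bQ)$. Indeed, it can be computed in a symplectic basis half of which lies in the kernel. If $\lambda_j,\mu_j$ is a symplectic basis of $H_1(S)$, we obtain
\[
\sum_{j=1}^g h(\lambda_j)\wedge h(\mu_j)=\sum_{i=1}^n\pm\st(u_i).
\]
This holds integrally, since $\bigwedge^2G$ has no torsion.

It remains to compute the left side. Write $d_e=d_{ab}$ when $e$ separates the faces $a$ and $b$. Formula \eqref{eq:period} says that $h(\gamma)=\pm\sum_e\langle\gamma,\gamma_e\rangle\, d_e$, with a fixed sign, when $\gamma$ is the class of an edge. By linearity the same holds for all $\gamma\in H_1(S)$. So the left side equals
\[
\frac12\sum_{e,f}\langle\gamma_e,\gamma_f\rangle\, d_e\wedge d_f=\pm W(\hG),
\]
where each vertex of $\Gamma$ contributes one triangle. The signs are absorbed using \eqref{eq:sym}.
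\end{proof}

\section{Counting cone points}

We now bound $\nu$ from below. The functions $u_i$ need not be cross-ratios, so the bounds known for triangulations do not apply directly.

\subsection{Contracting an edge}

Fix an expression $W(\sigma)=\sum_{i=1}^n\st(u_i)$. Call a term \emph{active along $ab$} if $u_i$ equals $0$, $1$ or $\infty$ on the divisor $z_a=z_b$. Let $k_{ab}$ be the number of active terms. Write $\sigma/ab$ for the cycle obtained by identifying $a$ with $b$.

\begin{lemma}\label{lem:contract}\
\begin{enumerate}
\item $W(\sigma/ab)$ is a sum of $n-k_{ab}$ Steinberg elements.
\item Suppose the triangles of $\sigma$ containing $ab$ are $[abc]+[bad]$, with $c\neq d$. Then $k_{ab}\geq1$. If $k_{ab}=1$, the active term is $-\st(r_{abcd})$. The other terms then sum to $W(\sigma')$, where $\sigma'=\sigma+\partial[abcd]$ is the flip of $\sigma$ at $ab$.
\item Suppose the link of $a$ is a simple cycle of length at least four, in which $b$ and $c$ are consecutive. Then
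\[
\nu(\sigma)\geq2+\min\{\nu(\sigma/ab),\ \nu(\sigma/ac)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ord$ be the order of vanishing along $z_a=z_b$. By \eqref{eq:sym} we may assume that $m_i=\ord(u_i)>0$ for each active term. Then $1-u_i$ equals $1$ on the divisor.

(1) Divide a function $f$ by $(z_a-z_b)^{\ord f}$ and restrict it to the divisor. This defines a homomorphism on $G$ that kills $d_{ab}$, so it takes $W(\sigma)$ to $W(\sigma/ab)$. It kills the active terms and takes the others to Steinberg elements.

(2) Apply the map $f\wedge f'\mapsto\ord(f)\,f'-\ord(f')\,f$ to the expression. We obtain
\[
d_{ad}+d_{bc}-d_{ac}-d_{bd}=\sum_{i\text{ active}}m_i\,(1-u_i)\quad\text{in } G.
\]
The left side is the class of $r_{abcd}$, which is nonzero and primitive. So $k_{ab}\geq1$. If only $u_1$ is active, then $m_1=1$ and $1-u_1$ is a constant multiple of $r_{abcd}$. Both functions equal $1$ on the divisor, so $u_1=1-r_{abcd}$. Now use \eqref{eq:sym} and \eqref{eq:tet}.

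(3) Take a shortest expression, and let $d,b,c,d'$ be consecutive in the link. Suppose $k_{ab}=k_{ac}=1$. By (2), the function active along $ab$ is a cross-ratio of $a,b,c,d$. It is also active along $ac$, so it is a cross-ratio of $a,b,c,d'$. This is impossible because $d\neq d'$. Hence one of $k_{ab},k_{ac}$ is at least two, and (1) applies.
\end{proof}

\subsection{Comparison with triangulations}

For a simplicial sphere $\sigma$ with $g+3$ vertices, put $g(\sigma)=g$ and $\ell(\sigma)=\max(g-8,0)$. Let $t(\sigma)$ be the least number of tetrahedra filling it, as in the introduction. Extend $g$, $\ell$ and $t$ additively to disjoint unions of spheres.

\begin{proposition}\label{prop:compare}
Let $\Sigma$ be a disjoint union of simplicial spheres. If $W(\Sigma)$ is a sum of $n$ Steinberg elements, then
\[
n\geq g(\Sigma),\qquad 2n\geq g(\Sigma)+t(\Sigma),\qquad n\geq t(\Sigma)-\ell(\Sigma).
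\]
\end{proposition}

\begin{proof}
We argue by induction on $n$. There is nothing to prove if $\Sigma$ is empty.

Suppose first that a component $\sigma$ has a separating triangle $abc$. Then $\sigma=\sigma_1+\sigma_2$ for two spheres that share only the vertices $a,b,c$. Give $\sigma_2$ its own variables $z'_v$, and let $\psi$ be the M\"obius transformation taking $z'_a,z'_b,z'_c$ to $z_a,z_b,z_c$. Substituting $\psi(z'_v)$ for $z_v$, for all $v$ in $\sigma_2$, defines an embedding of fields. Since $W(\sigma_2)$ can be written in terms of cross-ratios, this embedding takes $W(\sigma)$ to $W(\sigma_1\sqcup\sigma_2)$. So we may replace $\sigma$ by $\sigma_1\sqcup\sigma_2$ without changing $n$. The replacement preserves $g$ and does not increase $\ell$. It does not decrease $t$, since balls can be glued along a triangle.

We may thus assume that there are no separating triangles. Choose a component $\sigma$, a vertex $a$ of least degree in it, and an edge $ab$. By Lemma \ref{lem:contract}(2), $k_{ab}\geq1$. There are three cases.

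If $\sigma$ is a tetrahedron, contract $ab$. The component disappears, $g$ and $t$ drop by one, and $n$ drops by at least one.

If $\sigma$ is not a tetrahedron and $k_{ab}=1$, flip $ab$. The result is a simplicial sphere, because $\sigma$ has no separating triangle. Here $n$ drops by one, while $g$ and $\ell$ are unchanged. Attaching one tetrahedron undoes the flip, so $t$ drops by at most one.

If $\sigma$ is not a tetrahedron and $k_{ab}\geq2$, contract $ab$. The result is again a simplicial sphere. Now $n$ drops by at least two, and $g$ drops by one. The contraction replaces the star of $a$ by a fan of $\deg(a)-2$ triangles. Attaching the cone over this fan undoes it, so $t$ drops by at most $\deg(a)-2$. By Euler's formula $\deg(a)\leq5$. Equality requires at least twelve vertices, and in that case $\ell$ drops by one.

In each case the three inequalities follow from the inductive hypothesis.
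\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}(1) and (2)]
The inequalities follow from \eqref{eq:upper} and Propositions \ref{prop:steinberg} and \ref{prop:compare}. They show that $n(\Gamma)=g$ exactly when $t(\Gamma)=g$. A triangulation with $g$ tetrahedra and $2g+2$ boundary triangles has $g-1$ interior triangles, so its dual graph is a tree. It is therefore built from one tetrahedron by attaching the others along single triangles. On $\Gamma$ each attachment is a blow-up. Conversely, a sequence of blow-ups gives such a triangulation.
\end{proof}

\begin{remark}\label{rem:gap}
The induction would give $n(\Gamma)=t(\Gamma)$ but for one case, in which the least degree is five and $k_{ab}=2$. There the contraction removes two terms, while undoing it may cost three tetrahedra. The smallest sphere of least degree five is the icosahedron. For its dual, the dodecahedron, we obtain only $t-1\leq n\leq t$.
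\end{remark}

\subsection{Spirals}\label{sec:spiral}

We next describe a family in which two terms can be removed with every vertex. Let $H_i$ be the hexagon with vertices $i,i+1,\dots,i+5$ in cyclic order. The chain
\[
R_i=[i,\,i+1,\,i+6]+[i,\,i+6,\,i+5]
\]
has boundary $H_i-H_{i+1}$. Consider five triangulations of $H_0$, listed by their diagonals:
\begin{gather*}
A=\{02,03,04\},\qquad B=\{02,04,24\},\qquad C=\{02,03,35\},\\
D=\{03,04,13\},\qquad E=\{04,13,14\}.
\end{gather*}
For $\theta\in\{A,B,C,D,E\}$ and $m\geq6$, define a cycle on the vertices $0,\dots,m-1$ by
\[
\sigma(\theta,m)=-\theta+R_0+\dots+R_{m-7}+\theta',
\]
where $\theta'$ is the triangulation of $H_{m-6}$ by the diagonals at $m-1$.

For $m\geq7$ this is a simplicial sphere. Indeed, the diagonals of $\theta$ and $\theta'$ join vertices that differ by $2$, $3$ or $4$, and all other edges join vertices that differ by $1$, $5$ or $6$. The diagonals of $\theta'$ contain $m-1$, while those of $\theta$ do not. So no edge is repeated.

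\begin{proposition}\label{prop:spiral}
For each of the five choices of $\theta$ and each $m\geq6$, we have $\nu(\sigma(\theta,m))\geq2m-10$.
\end{proposition}

\begin{proof}
For $m=7$, Proposition \ref{prop:compare} gives $\nu\geq g=4$. For $m=6$ the cycle is a simplicial sphere with six vertices, except that for $\theta=C$ the triangle $345$ cancels and leaves a simplicial sphere with five. In either case $\nu\geq2$.

Let $m\geq8$. We apply Lemma \ref{lem:contract}(3) once or twice, and relabel the remaining vertices starting from $0$. Write $i\to j$ for the contraction of $i$ onto $j$.

If $\theta$ is $D$ or $E$, apply the lemma to the edges $04$ and $05$. The outcomes are the spheres with $m-1$ vertices shown below.
\[
\begin{array}{cccc}
\toprule
\theta&\text{link of }0&0\to4&0\to5\\
\midrule
D&(1,3,4,5,6)&C&B\\
E&(1,4,5,6)&C&A\\
\bottomrule
\end{array}
\]
For example, for $\theta=D$ the contraction $0\to4$ triangulates $H_1$ by $\{13,14,46\}$, which becomes $C$ after relabeling.

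If $\theta$ is $A$, $B$ or $C$, then the link of $1$ is $(0,2,7,6)$. Apply the lemma to the edges $10$ and $12$. Contracting $10$ gives the sphere of type $A$, $D$ or $B$ respectively, with $m-1$ vertices. After the contraction $1\to2$, apply the lemma again at the vertex $0$. The outcomes have $m-2$ vertices and are as follows.
\[
\begin{array}{ccll}
\toprule
\theta&\text{link of $0$ after }1\to2&\text{first edge}&\text{second edge}\\
\midrule
A&(2,3,4,5,6)&0\to2:\ A&0\to3:\ E\\
B&(2,4,5,6)&0\to2:\ A&0\to4:\ B\\
C&(2,3,5,6)&0\to2:\ D&0\to3:\ E\\
\bottomrule
\end{array}
\]
Every outcome belongs to the family, and each vertex removed accounts for two terms. The claim follows by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}(3)]
If $g\geq10$, then $\hG$ has at least thirteen vertices, so one of them has degree at least six. By \eqref{eq:upper} and part (1), $g\leq n(\Gamma)\leq2g-4$.

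Let $4\leq j\leq g$. The last vertex of $\sigma(A,j+3)$ has degree six, so this sphere has $t\leq2j-4$. By Proposition \ref{prop:spiral} it has $\nu\geq2j-4$. Blow up its dual graph $g-j$ times, to obtain a graph $\Gamma$ of genus $g$. Each blow-up raises $t$ by at most one. It raises $\nu$ by at least one, as we see by contracting a new edge and using Lemma \ref{lem:contract}(1) and (2). Since $\nu\leq n\leq t$, we get $n(\Gamma)=g+j-4$. As $j$ varies this takes every value from $g$ to $2g-4$.
\end{proof}

\subsection{Hyperbolic volume}\label{sec:volume}

Let $\mathcal D$ be the Bloch--Wigner dilogarithm \cite{Z}. Its value $\mathcal D(u)$ is the signed volume of the ideal tetrahedron with cross-ratio $u$. It is continuous on $\bP^1$ and satisfies $|\mathcal D|\leq v_3$ and $\mathcal D(\bar u)=-\mathcal D(u)$. Moreover
\[
d\mathcal D(u)=\eta(u,1-u),\qquad\text{where}\quad\eta(f,f')=\log|f|\,d\arg f'-\log|f'|\,d\arg f .
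\]

\begin{proof}[Proof of Theorem \ref{thm:count}(4)]
Cone $\hG$ from a vertex, and let $r_j$ be the cross-ratios of the resulting tetrahedra. Up to an overall sign, the volume enclosed by a configuration $z$ is $V(z)=\sum_j\mathcal D(r_j(z))$. Put $n=\nu(\hG)$. By \eqref{eq:tet} there is an identity $\sum_j\st(r_j)=\sum_{i=1}^n\st(u_i)$ in $\bigwedge^2G$.

The form $\eta$ is alternating and bimultiplicative, and the identity holds modulo constants. So on a dense Zariski open set,
\[
d\Big(V-\sum_{i=1}^n\mathcal D(u_i)\Big)=\sum_l\log|c_l|\;d\arg f_l
\]
for some constants $c_l$ and pairwise nonproportional irreducible polynomials $f_l$. Integrating around the divisor $f_l=0$ shows that $|c_l|=1$. Hence $V-\sum_i\mathcal D(u_i)$ is constant. For generic $z$ we conclude that
\[
2|V(z)|=|V(z)-V(\bar z)|\leq2n\,v_3 .
\]
By continuity this holds on all of $\cM(\bC)$. Proposition \ref{prop:steinberg} completes the proof.
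\end{proof}

Finally, consider the last example of the introduction. Remove from $\hG$ the open star of the vertex of degree $k$. What remains is a disk with $2g+2-k$ triangles, whose interior vertices all have degree six. Develop this disk into the equilateral tiling of $\bC$, and place the removed vertex at $\infty$. Every tetrahedron of the cone is then regular, and all have the same orientation. So $\Vol(\Gamma)\geq(2g+2-k)\,v_3$, and \eqref{eq:upper} gives $n(\Gamma)=t(\Gamma)=2g+2-k$.

\end{document}
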